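# An Overparametrization Law for Local Search in Tensor PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local Markov chains for tensor PCA need a much stronger signal than spectral methods. The usual remedy is to redesign the landscape by enlarging the state space, regularizing, coupling replicas or tempering. We determine what such redesigns can achieve. Consider any space of $e^S$ states, any Hamiltonian that is affine in the data, and any local chain that preserves its Gibbs measure. For dense order-$r$ tensor PCA in dimension $n$, either asymmetric or without repeated indices, and for $n\lesssim S\lesssim n^{r/2}$, the threshold for polynomial-time recovery from every start is
$$\lambda^2 S=\tilde\Theta(n^r).$$
Below it, every such landscape has a bottleneck and a spurious local maximum, whatever the regularizer and temperature. Above it, an explicit Metropolis chain succeeds from every state, for even and odd $r$. So the local-computational gap can be closed, but only by polynomial overparametrization. We also prove lower bounds for sparse signals and for landscapes that use repeated indices. All the lower bounds follow from one theorem on Gaussian additive models, proved by combining Prékopa's theorem with a divisible sandpile.

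## 1. Introduction

Lower bounds for low-degree polynomials or statistical queries rule out a whole class of algorithms. Lower bounds for Markov chain Monte Carlo (MCMC) have been narrower. They typically fix one state space and one Hamiltonian, and exhibit a bottleneck in that landscape. Such a bound can disappear when the landscape changes. This happened for planted clique [GJX23], and for sparse tensor PCA in the work of Lovig, Sheehan, Tsirkas and Zadik [LSTZ25].

The latter paper asks whether the weakness of local methods reflects poor design or an intrinsic limitation. Settling this requires a lower bound that holds for all designs at once. We prove such a bound and match it with an algorithm. The answer depends on a single quantity, the logarithm of the number of states.

### 1.1. Sparse Tensor PCA: definition and literature

**Model.** Fix $r\ge3$. Let $\theta$ be uniform among the vectors of $\{-1,0,1\}^n$ with exactly $k$ nonzero entries. We observe
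$$Y=\mu\,\theta^{\otimes r}+W,\qquad \mu=\lambda/k^{r/2},\tag{1.1}$$
where $W$ has i.i.d. $\mathcal N(0,1)$ entries. The case $k=n$ is ordinary tensor PCA [MR14]. An entry is *off-diagonal* if its $r$ indices are distinct. All but an $O(1/n)$ fraction of the entries are off-diagonal.

**Computational-statistical trade-off.** Recovery is possible above $\lambda_{\rm IT}=\tilde\Theta(\sqrt k)$. Polynomial-time recovery is believed to require $\lambda_{\rm ALG}=\tilde\Theta(\min\{k^{r/2},n^{r/4}\})$ [LZ22]. Spectral methods on the unfolded tensor attain $n^{r/4}$ [MR14, HSS15], and they need only off-diagonal entries.

**Local methods.** In the dense model, Langevin dynamics succeeds above $\lambda_{\rm MCMC}=n^{(r-1)/2}$ and has a bottleneck below it [BGJ20]. Chen, Sheehan and Zadik [CSZ24] located the corresponding threshold for low-temperature chains on sparse binary vectors. In both settings they observed the *geometric rule* $\lambda_{\rm MCMC}\lambda_{\rm IT}=\tilde\Theta(\lambda_{\rm ALG}^2)$, and they asked for its explanation.

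The methods of [LSTZ25] search $\{0,1\}^n$ or $\{-1,0,1\}^n$ with a regularized objective, and reach $\lambda_{\rm ALG}$ from specially chosen starts. For (1.1) with $k\gg\sqrt n$ they require $r$ odd and start from a partial trace of $Y$, which is built from entries with repeated indices.

### 1.2. Main Contribution

A *lift* of size $S$ is a graph on at most $e^S$ states together with a Hamiltonian that is affine in $Y$. Nothing else is assumed about it, not even computability. We ask when a local chain on a lift recovers $\theta$ from every start. This is the standard against which the lower bound of [CSZ24] is proved.

**Small lifts fail.** Suppose the Hamiltonian reads only off-diagonal entries, and each state has polynomially many neighbors. If $\lambda^2$ is polynomially smaller than $\min\{k^r,\,nk^{r-1}/S\}$, then every local chain has a start from which it stays uncorrelated with $\theta$ for stretched-exponential time (Theorem 2.3). Reversibility is not needed, and the bound is uniform in the temperature and the regularizer.

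**Large lifts succeed.** For every $r\geq 3$ and every growing $k$, there is an off-diagonal lift of size $\tilde O(n^r/\lambda^2)$ on which the plain Metropolis chain finds $\theta$ from every start. This holds down to $\lambda=n^{r/4}\log n$ (Theorem 2.4). The chain uses no warm start, annealing or injected noise.

**The law.** For $k=n$ the two bounds match. The threshold of off-diagonal lifts of size $S$ satisfies
$$\lambda_{\rm LOC}(S)\cdot\sqrt S=\tilde\Theta(\lambda_{\rm ALG}^2),\qquad n\lesssim S\lesssim n^{r/2}.\tag{1.2}$$
The original parameter space has $S\asymp n\asymp\lambda_{\rm IT}^2$, so the dense geometric rule is the left endpoint of (1.2). At the right endpoint, $\tilde\Theta(n^{r/2})$ bits of state are necessary and sufficient to close the gap.

**Lifts that read all entries.** Partial traces let small lifts beat (1.2), but they cannot take them below the computational threshold. For $k=n$ and a small constant $c$, every lift of size $O(n)$ and polynomial degree needs time $e^{\Omega(\sqrt n)}$ at $\lambda=cn^{r/4}$ (Theorem 2.7). Spectral methods solve this case in polynomial time [KX26].

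**Remark 1.1** (Scope). Our bounds do not match when $k$ is polynomially smaller than $n$. We also do not settle the conjecture of [BGJ20] on uniformly random starts.

For arbitrary lifts, (1.2) is false if the designer may prescribe the start. Take a program that accesses $Y$ through comparisons "$Y_e\ge t$". Give its time-$j$ configurations energy $jE$, with $E$ large. Between a configuration and its two successors insert states of energy $jE\pm(Y_e-t)$. Greedy ascent from the initial configuration then executes the program, and the unfolding method needs only $\tilde O(n)$ bits of work space.

### 1.3. Further Comparison with Previous Work

The bottleneck theorems of [BGJ20, BWZ23, CSZ24] concern a tempered likelihood on a specified space of candidate signals. Bandeira et al. [BEH+22] treat general Gaussian additive models with a symmetric prior, again on the original parameter space. To our knowledge, no earlier bound covers arbitrary lifts.

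The closest trade-off is due to Dudeja and Hsu [DH24]. They consider streaming algorithms for asymmetric tensor PCA on independent samples. They show that total squared signal, times memory, times the number of passes, is at least of order $n^r$, and they interpret this as a need for overparametrization. Ding, Lin and Fang [DLF26] match that bound at memory $n^2$ for even $r$. Because it weakens with the number of passes, it gives only polynomial lower bounds on time. Our model and proof are different: the chain may reread all of $Y$ at every step, and the time bound is superpolynomial.

Das and Schramm [DS26] reach $\lambda=Cn^{r/4}$ in the dense model from a uniform start, by averaging the trajectory of a high-temperature chain. Their averages estimate low-order Fourier coefficients of the Hamiltonian, which again come from repeated indices. A trajectory average is not a function of the current state, so it lies outside our class. Replication was proposed as a way to smooth landscapes in [BBC+16, BCR20].

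Our lower bound uses the least action principle for the divisible sandpile of Levine and Peres [LP09]. Our upper bound adapts the ascending paths of [CSZ24] and the entropy argument for locally stationary distributions of [LMR+24].

### 1.4. Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|Z\|_{L^q}=(\mathbb E|Z|^q)^{1/q}$, and $x_+=\max\{x,0\}$. We set $\cos(x,y)=\langle x,y\rangle/(\|x\|\|y\|)$, with $\cos(0,y)=0$. For a measure $p$ on a finite set, $p(f)=\sum_\sigma p(\sigma)f(\sigma)$. Constants $c,C>0$ depend only on $r$ and, where it appears, on $\varepsilon$. They may change from line to line. "W.h.p." means with probability $1-o(1)$.

We use the standard inequalities of Hoeffding, Bernstein, Rosenthal and Efron–Stein [BLM13], and the following two results.

* **Prékopa's theorem** [Pré73]. If $f(s,y)\geq0$ is log-concave on $\mathbb R\times\mathbb R^N$, then $s\mapsto\int f(s,y)\,dy$ is log-concave.
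* **Bonami's inequality** [O'D14, Theorem 9.21]. If $Z$ is a polynomial of degree at most $j$ in independent uniform signs and $q\ge2$, then $\|Z\|_{L^q}\le(q-1)^{j/2}\|Z\|_{L^2}$.

## 2. Main Results

### 2.1. Lifts, local chains and bottlenecks

**Definition 2.1.** A *lift* of size $S$ and degree $\Delta\ge1$ is a graph of maximum degree at most $\Delta$ on a set $\Omega$ with $|\Omega|\le e^S$. Each state $\sigma$ carries a tensor $T_\sigma$, a number $U_\sigma$ and an estimate $\hat\theta_\sigma\in\mathbb R^n$. None of these objects depends on the data. The Hamiltonian and Gibbs measure are
$$H_Y(\sigma)=\langle T_\sigma,Y\rangle-U_\sigma,\qquad \pi_Y(\sigma)\propto e^{H_Y(\sigma)}.$$
The lift is *off-diagonal* if every $T_\sigma$ is supported on off-diagonal entries.

A *local chain* is a Markov chain on $\Omega$ in which each step preserves $\pi_Y$ and either stays put or crosses an edge. Its kernels may vary with time and may depend on $Y$ in any way.

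The inverse temperature is absorbed into $T$ and $U$. The definition includes every regularized least-squares objective $-\frac12\|Y-T_\sigma\|^2-U_\sigma$, for any parametrization $\sigma\mapsto T_\sigma$ with discretized parameters. It also includes coupled replicas, parallel tempering, simulated tempering with fixed weights, and non-reversible chains with momentum variables.

**Definition 2.2.** A nonempty set $A\subseteq\Omega$ is a *bottleneck of depth $K$* if
$$\sum_{\sigma\in A}\ \sum_{\sigma'\sim\sigma,\ \sigma'\notin A}\min\{\pi_Y(\sigma),\pi_Y(\sigma')\}\le e^{-K/5}\,\pi_Y(A).\tag{2.1}$$
A state is a *local maximum* if no neighbor has strictly larger $H_Y$. Let
$$\mathcal G_\theta=\{\sigma:\cos^2(\hat\theta_\sigma,\theta)\ge4K/k\}.$$
The lift is *$K$-trapped* on the instance $(\theta,Y)$ if $\Omega\setminus\mathcal G_\theta$ contains both a bottleneck of depth $K$ and a local maximum.

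Greedy and randomized greedy search never leave a local maximum. A bottleneck stops all local chains, by the following standard argument. Any kernel $P$ preserving $\pi_Y$ satisfies $\pi_Y(\sigma)P(\sigma,\sigma')\le\min\{\pi_Y(\sigma),\pi_Y(\sigma')\}$. A chain started from $\pi_Y(\cdot\mid A)$ has law at most $\pi_Y/\pi_Y(A)$ at all times, so each step exits $A$ with probability at most $e^{-K/5}$. Hence from some initial state the chain remains in $A$ for $e^{K/10}$ steps with probability at least $1-e^{-K/10}$.

### 2.2. Small off-diagonal lifts, all sparsities and all temperatures

**Theorem 2.3.** *There are $c,C>0$ with the following property. Consider any off-diagonal lift of size $S$ and degree $\Delta$, and any even integer $K$ with $C\log(n\Delta)\le K\le S$. If*
$$\lambda^2\,K^{r-2}\,\min\Big\{S,\ \frac{kS}{n}+K^{r+1}\Big\}\le c\,k^r,\tag{2.2}$$
*then the lift is $K$-trapped with probability at least $1-2e^{-K/10}$.*

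For $k=n$ the condition is $\lambda^2SK^{r-2}\le cn^r$. For example, any scheme that couples or tempers replicas of $\{\pm1\}^n$ through an off-diagonal Hamiltonian needs $\tilde\Omega(n^{r-1}/\lambda^2)$ replicas.

On the state spaces of [LSTZ25] we have $S=O(n)$, so every off-diagonal Hamiltonian needs $\lambda=\tilde\Omega(k^{(r-1)/2})$. This is polynomially above $\lambda_{\rm ALG}$ whenever $k\ge n^{r/(2r-2)+\Omega(1)}$.

### 2.3. Large off-diagonal lifts, all tensor powers and all starts

Fix $\varepsilon\in(0,1/10)$ and let $d=\lceil(1-\varepsilon)n\rceil$. Form the $d\times L$ matrix $(Y_{i,a})$, where $i\in[d]$ and $a$ ranges over the $L$ ordered $(r-1)$-tuples of distinct elements of $[n]\setminus[d]$. Multiply it on the right by a Haar orthogonal matrix $O$, independent of the data, and call the resulting columns $y_1,\dots,y_L\in\mathbb R^d$. The rotation only serves to spread a sparse signal over the columns. Set
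$$\xi=\frac{(1-\varepsilon)\lambda^2}{n^{r-1}},\quad m=\Big\lceil\frac{n\log^3n}{\xi}\Big\rceil,\quad \kappa=m\xi,\quad B=\Big\lfloor\frac Lm\Big\rfloor,\quad h=n^{-2r}.$$
Split $[mB]$ into blocks $\mathcal B_1,\dots,\mathcal B_m$ of size $B$.

A state is a pair $(x,z)$. Here $x$ lies in $\mathcal X=\{x\in h\mathbb Z^d:\|x\|\le1\}$, and $z$ lists $m$ signed pointers $(a_l,s_l)\in\mathcal B_l\times\{\pm1\}$. A move changes one coordinate of $x$ by $\pm h$, or changes one pointer. We may therefore take $\Delta=2d+2mB$. The estimate is $x$ padded with zeros, and
$$H_Y(x,z)=\sum_{l=1}^m s_l\langle y_{a_l},x\rangle-\frac{m+(1-3\varepsilon)\kappa}{2}\|x\|^2.\tag{2.3}$$
For each value of $O$ this is an off-diagonal lift.

> **Algorithm 1: Metropolis chain with pointers**
>
> **Require:** $Y$, any initial state $\sigma$, a horizon $t_{\max}$.
> 1. Draw $t$ uniformly from $[0,t_{\max}]$. Repeat steps 2 and 3 a $\mathrm{Poisson}(t)$ number of times.
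> 2. Propose each neighbor $\sigma'$ of $\sigma$ with probability $1/\Delta$. With the remaining probability, propose $\sigma'=\sigma$.
> 3. Set $\sigma\leftarrow\sigma'$ with probability $\min\{1,e^{H_Y(\sigma')-H_Y(\sigma)}\}$.
> 4. Return $\hat\theta_\sigma$.

**Theorem 2.4.** *Let $k=\omega(1)$ and $n^{r/4}\log n\le\lambda\le n^{(r-1)/2}/\log n$. The lift (2.3) has size $O(n^r\lambda^{-2}\log^4n)$ and degree $O(n^{r-1})$. There is a constant $C$ such that the following holds w.h.p. over $(\theta,W,O)$. From every initial state, Algorithm 1 with $t_{\max}=n^C$ returns $\hat\theta$ with $\cos^2(\hat\theta,\theta)\ge1-7\varepsilon$, with probability at least $1-1/n$.*

Taking $K/\log n\to\infty$ slowly in Theorem 2.3 gives the precise form of (1.2).

**Corollary 2.5.** *Let $k=n$ and fix $s\in(1,r/2]$. Consider off-diagonal lifts of size $n^s$ and polynomial degree.*

1. *If $\lambda=o\big(n^{(r-s)/2}(\log n)^{-(r-2)/2}\big)$, then on each such lift, w.h.p., every local chain has a start from which $\cos^2(\hat\theta_\sigma,\theta)$ stays $o(1)$ for $n^{\omega(1)}$ steps.*
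2. *If $\lambda=Cn^{(r-s)/2}\log^2n$ with $C$ large, then (2.3) is such a lift, and w.h.p. Algorithm 1 succeeds in polynomial time from every start.*

**Remark 2.6.** The corollary also holds for asymmetric tensor PCA, with spike $\theta^{(1)}\otimes\dots\otimes\theta^{(r)}$ for independent uniform sign vectors, and with no restriction on the entries used. That model is an off-diagonal block of (1.1) in dimension $rn$, so Theorem 2.3 applies. For the upper bound, take the $y_a$ to be the columns of the $n\times n^{r-1}$ unfolding and set $\xi=\lambda^2/n^{r-1}$. The proof in Section 5 then recovers $\theta^{(1)}$.

### 2.4. Lifts that read all entries

**Theorem 2.7.** *There is $c>0$ such that the following holds for $k=n$ and large $n$. Consider any lift of size $S\ge\sqrt n$ and degree $\Delta\le e^{c\sqrt n}$. If $\lambda^2S\le c\,n^{r/2+1}$, then the lift is $\sqrt n$-trapped with probability at least $1-2e^{-\sqrt n/10}$.*

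For even $r$ and near-linear $S$, this is sharp up to logarithmic factors (Remark 5.4).

## 3. Bottlenecks in Gaussian Additive Models

### 3.1. Intuition

The Gibbs weight of a state, averaged over the noise, is a log-concave function of the signal. Its logarithm therefore lies below its tangent at zero signal. The slope of this tangent does not depend on $\theta$, and it typically has norm $O(\sqrt S)$ at every temperature. So a weak signal cannot raise the weight of a typical state by much.

The few atypical states may still carry almost all the Gibbs mass. Deleting them passes their mass to other states in a way that depends on $\theta$, and further deletions may cascade. We penalize them instead. The tangent bound is linear in the penalty, so a suitable penalty is given by a sandpile. Conservation of mass in the sandpile shows that very few states are affected.

### 3.2. The general theorem

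Let $\theta$ be any finitely supported random variable, and let $X=X(\theta)\in\mathbb R^N$ satisfy $\|X\|\le R$. Let $Y=X+W$, with $W\sim\mathcal N(0,I_N)$ independent of $\theta$. Lifts and bottlenecks are defined as before, with $T_\sigma\in\mathbb R^N$.

**Theorem 3.1.** *Consider a lift of size $S$ and degree $\Delta$, sets $\mathcal G_\theta\subseteq\Omega$, and a number $K$ with $10\log(100\Delta(R+5))\le K\le S$. Assume:*

**(A)** *$\mathbb P(\sigma\in\mathcal G_\theta)\le e^{-K}$ for every $\sigma\in\Omega$.*

**(B)** *There is a convex function $\Xi:\mathbb R^N\to[0,\infty)$ with $\mathbb E\,\Xi(W)\le e^{-K}$ such that*
$$\mathbb E\big(\langle b,X\rangle-K/10\big)_+\le e^{-K}+\Xi(b)\qquad\text{whenever }\|b\|\le3\sqrt S.$$

*Then each of the following events has probability at least $1-e^{-K/10}$:*

1. *$\Omega\setminus\mathcal G_\theta$ contains a bottleneck of depth $K$.*
2. *$\Omega\setminus\mathcal G_\theta$ contains a local maximum of $H_Y$.*

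The hypotheses do not involve the Hamiltonian. The proof uses two key lemmas, proved in Section 3.4. For $y\in\mathbb R^N$ and a penalty $\phi:\Omega\to\mathbb R$, let $\pi_y^\phi$ be the probability measure proportional to $e^{H_y-\phi}$.

**Lemma 3.2** ("Averaged Gibbs weights lie below their tangent"). *Fix $\sigma\in\Omega$ and a log-concave function $\psi:\mathbb R^N\to(0,1]$. Put*
$$w=\mathbb E[\pi_W(\sigma)\psi(W)],\qquad b=w^{-1}\,\mathbb E[W\pi_W(\sigma)\psi(W)].$$
*Then $\|b\|^2\le2\log(1/w)$. Moreover, for all $x\in\mathbb R^N$ and all $\phi$,*
$$\mathbb E\big[\pi^\phi_{x+W}(\sigma)\psi(x+W)\big]\le w\exp\Big(\langle b,x\rangle-\phi(\sigma)+w^{-1}\mathbb E\big[\pi_W(\sigma)\psi(W)\,\pi_W(\phi)\big]\Big).$$

**Lemma 3.3** ("The excess can be spread without creating mass"). *Let $M$ be a Markov kernel on $\Omega$ with positive entries and stationary law $p$. Let $g\ge0$ satisfy $p(g)\le1$. Then there is $\phi\ge0$ such that $\nu=g+M\phi-\phi$ satisfies*
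$$0\le\nu\le1,\qquad \nu=1\text{ on }\{\phi>0\},\qquad p(\nu)=p(g).$$

### 3.3. Proof of Theorem 3.1

Put $\tau=K/10$ and $\eta=e^{-K/2}$.

**Step 1: objects defined by the noise alone.** Let
$$p_\sigma=\mathbb E\,\pi_W(\sigma),\qquad b_\sigma=\frac{\mathbb E[W\pi_W(\sigma)]}{p_\sigma},\qquad M(\sigma,\sigma')=\frac{\mathbb E[\pi_W(\sigma)\pi_W(\sigma')]}{p_\sigma}.$$
Then $M$ is a Markov kernel with positive entries. Its stationary law is $p$, because $p_\sigma M(\sigma,\sigma')$ is symmetric.

Call an ordered edge $(\sigma,\sigma')$ *heavy* if $p_{\sigma'}\ge\eta p_\sigma$, and *light* otherwise. For a light edge and $t\ge0$, consider the log-concave function
$$\psi_t(y)=\min\{1,e^{t+H_y(\sigma')-H_y(\sigma)}\}.$$
The quantity $\mathbb E[\pi_W(\sigma)\psi_t(W)]$ is continuous in $t$. It is at most $p_{\sigma'}<\eta p_\sigma$ at $t=0$, and it tends to $p_\sigma$ as $t\to\infty$. Choose $t$ so that it equals $\eta p_\sigma$. Call the resulting function $\psi_{\sigma\sigma'}$, and let $b_{\sigma\sigma'}$ be the corresponding vector of Lemma 3.2. Nothing in this step depends on $\theta$.

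**Step 2: few states and edges are aligned with the signal.** Define
$$g(\sigma)=(\langle b_\sigma,X\rangle-\tau)_++\mathbf 1\{\sigma\in\mathcal G_\theta\},$$
$$g_{\sigma\sigma'}=\min\{1,(\langle b_{\sigma\sigma'},X\rangle-\tau)_+\},\qquad \Lambda=\sum_{(\sigma,\sigma')\text{ light}}p_\sigma\, g_{\sigma\sigma'}.$$
We claim that
$$\mathbb E_\theta\,p(g)\le(R+3)e^{-K},\qquad \mathbb E_\theta\,\Lambda\le3\Delta\eta.\tag{3.1}$$

Call $\sigma$ *rare* if $p_\sigma<e^{-4S}$. If $\sigma$ is not rare, Lemma 3.2 gives $\|b_\sigma\|^2\le8S$ and $\|b_{\sigma\sigma'}\|^2\le8S+K\le9S$. So (B) applies to these vectors. By Jensen's inequality and $\psi_{\sigma\sigma'}\le 1$,
$$p_\sigma\,\Xi(b_\sigma)\le\mathbb E[\pi_W(\sigma)\Xi(W)],\qquad \eta p_\sigma\,\Xi(b_{\sigma\sigma'})\le\mathbb E[\pi_W(\sigma)\Xi(W)].$$
The common right side sums over $\sigma$ to at most $e^{-K}$.

In the first term of $g$, the non-rare states therefore contribute at most $2e^{-K}$ to $\mathbb E_\theta\, p(g)$. The rare states contribute at most
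$$R\sum_{\sigma\text{ rare}}p_\sigma\sqrt{2\log(1/p_\sigma)}\le R\sum_{\sigma\text{ rare}}\sqrt{p_\sigma}\le Re^{-S}\le Re^{-K}.$$
The indicator contributes at most $e^{-K}$, by (A). Similarly, using $g_{\sigma\sigma'}\le1$ when $\sigma$ is rare,
$$\mathbb E_\theta\Lambda\le\Delta\big(e^{-K}+e^{-K}/\eta+e^{-3S}\big)\le3\Delta\eta.$$
This proves (3.1).

**Step 3: the bottleneck.** Fix $\theta$ with $p(g)\le1$. Take $\phi$ and $\nu$ from Lemma 3.3, and set
$$A=\{\sigma:\nu(\sigma)<1\}.$$
These objects depend on $\theta$ but not on $W$. On $A$ we have $\phi=0$, and hence $\nu=g+M\phi$. It follows that
$$A\cap\mathcal G_\theta=\emptyset,\qquad M\phi\le\nu\ \text{ on }A.\tag{3.2}$$
Lemma 3.2 with $\psi\equiv1$ gives, for every $\sigma\in\Omega$,
$$\mathbb E_W\,\pi_Y^\phi(\sigma)\le p_\sigma\, e^{\langle b_\sigma,X\rangle-\phi(\sigma)+M\phi(\sigma)}\le p_\sigma\, e^{\tau+\nu(\sigma)}\le e^{\tau+1}p_\sigma.\tag{3.3}$$
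Since $p(A^c)\le p(\nu)=p(g)$, we obtain
$$\mathbb E_W\,\pi_Y^\phi(A^c)\le e^{\tau+1}p(g).\tag{3.4}$$

**Step 4: the flow out of $A$.** For an edge with $\sigma\in A$ and $\sigma'\notin A$, put
$$J_{\sigma\sigma'}=\pi_Y^\phi(\sigma)\min\{1,e^{H_Y(\sigma')-H_Y(\sigma)}\}.$$
Let $J$ be the sum of $J_{\sigma\sigma'}$ over all such edges. If the edge is heavy, then (3.3) and $\nu(\sigma')=1$ give
$$\mathbb E_WJ_{\sigma\sigma'}\le e^{\tau+1}\,p_{\sigma'}\,\nu(\sigma')/\eta.\tag{3.5}$$
If the edge is light, we claim that
$$\mathbb E_WJ_{\sigma\sigma'}\le e^{\tau+2}p_\sigma\big(\eta+\nu(\sigma)/\eta+g_{\sigma\sigma'}\big).\tag{3.6}$$
If $\nu(\sigma)>\eta$ or $\langle b_{\sigma\sigma'},X\rangle>\tau+1$, the bracket is at least one, and (3.3) suffices. Otherwise use $J_{\sigma\sigma'}\le\pi_Y^\phi(\sigma)\psi_{\sigma\sigma'}(Y)$ and apply Lemma 3.2 with $w=\eta p_\sigma$. Since $\psi_{\sigma\sigma'}\le1$ and $\phi\ge0$,
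$$\mathbb E_WJ_{\sigma\sigma'}\le\eta p_\sigma\exp\big(\langle b_{\sigma\sigma'},X\rangle+M\phi(\sigma)/\eta\big).$$
By (3.2) this is at most $e^{\tau+2}\eta p_\sigma$, which proves (3.6).

Each state lies on at most $\Delta$ edges, and $p(\nu)=p(g)$. Summing (3.5) and (3.6) gives
$$\mathbb E_WJ\le e^{\tau+2}\big(\Delta\eta+2\Delta\,p(g)/\eta+\Lambda\big).\tag{3.7}$$

**Step 5: proof of (1).** Let $E$ be the event $p(g)\le1$. By assumption, $\Delta(R+5)\le e^{K/10}/100$. So (3.1) and (3.7) give
$$\mathbb E[J\mathbf 1_E]\le2e^2\Delta(R+5)e^{-2K/5}\le0.15\,e^{-3K/10}.$$
By Markov's inequality, (3.1) and (3.4),
$$\mathbb P(E^c)\le0.01\,e^{-9K/10},$$
$$\mathbb P\big(E,\ \pi_Y^\phi(A)<\tfrac12\big)\le0.06\,e^{-4K/5},$$
$$\mathbb P\big(E,\ J>\tfrac12e^{-K/5}\big)\le0.3\,e^{-K/10}.$$
Thus, with probability at least $1-e^{-K/10}$, the set $A$ is nonempty and $J\le e^{-K/5}\pi_Y^\phi(A)$. The measures $\pi^\phi_Y$ and $\pi_Y$ are proportional on $A$, so this inequality is exactly (2.1).

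**Step 6: proof of (2).** Part (1) applies to $\beta H_Y$ for each $\beta\in\mathbb N$. By the reverse Fatou lemma, with probability at least $1-e^{-K/10}$ its conclusion holds for infinitely many $\beta$. As $\Omega$ is finite, a single set $A\subseteq\Omega\setminus\mathcal G_\theta$ then works for infinitely many $\beta$.

Let $A^*$ be the set of maximizers of $H_Y$ on $A$. Suppose each of them had a strictly better neighbor. These neighbors would lie outside $A$, so the left side of (2.1) would be at least the Gibbs mass of $A^*$. But the conditional Gibbs mass of $A^*$ given $A$ tends to one as $\beta\to\infty$, contradicting (2.1). Hence $A^*$ contains a local maximum. ∎

### 3.4. Proofs of Key Lemmas

*Proof of Lemma 3.2.* Jensen's inequality and $\pi_W(\sigma)\psi(W)\le1$ give
$$e^{\|b\|^2}\le w^{-1}\mathbb E\big[e^{\langle b,W\rangle}\pi_W(\sigma)\psi(W)\big]\le w^{-1}e^{\|b\|^2/2}.$$
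This is the norm bound. Next define
$$f(s)=(2\pi)^{-N/2}\int\pi_y^{s\phi}(\sigma)\,\psi(y)\,e^{-\|y-sx\|^2/2}\,dy.$$
As a function of $(s,y)$, $\log\pi_y^{s\phi}(\sigma)$ is an affine function minus a log-sum-exp of affine functions. It is therefore concave, and the whole integrand is log-concave. By Prékopa's theorem $\log f$ is concave, so
$$f(1)\le f(0)\exp\big(f'(0)/f(0)\big).$$
We have $f(0)=w$. At $s=0$, the logarithmic $s$-derivative of the integrand is $-\phi(\sigma)+\pi_y(\phi)+\langle y,x\rangle$. Differentiating under the integral, as dominated convergence allows, gives the claim. ∎

*Proof of Lemma 3.3.* Consider the closed set of $\phi\ge0$ with $g+M\phi-\phi\le1$. It is nonempty. Indeed, $M$ is irreducible, so $(I-M)\phi=g-p(g)$ has a solution, and adding a constant makes it nonnegative.

Choose $\phi$ in this set minimizing $\sum_\sigma\phi(\sigma)$. Suppose $\phi(\sigma)>0$ and $\nu(\sigma)<1$. Lowering $\phi(\sigma)$ slightly keeps $\nu(\sigma)\le1$ and lowers $\nu$ elsewhere, contradicting minimality. Thus $\nu=1$ on $\{\phi>0\}$. On $\{\phi=0\}$ we have $\nu=g+M\phi\ge0$. Finally, $p(\nu)=p(g)$ by stationarity. ∎

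## 4. Proofs of Theorems 2.3 and 2.7

We apply Theorem 3.1 with $R=\lambda$ and with $\mathcal G_\theta$ from Definition 2.2. In both theorems $\lambda\le n^r$, so the required lower bound on $K$ holds for suitable constants.

Given the support of $\theta$, its signs are independent and uniform. Hoeffding's inequality gives, for every unit vector $v$,
$$\mathbb P\big(|\langle v,\theta\rangle|\ge2\sqrt K\big)\le2e^{-2K}\le e^{-K}.$$
This is (A). For (B), put $\tau=K/10$. Any random variable $Z$ satisfies
$$\|Z\|_{L^K}\le e^{-2}\tau\quad\Longrightarrow\quad\mathbb E(Z-\tau)_+\le\tau^{1-K}\mathbb E|Z|^K\le\tau e^{-2K}\le e^{-K}.\tag{4.1}$$

*Proof of Theorem 2.3.* Let $X$ be the off-diagonal part of $\mu\theta^{\otimes r}$. Condition (2.2) implies $\mu\le1$. Define
$$\Xi(b)=\sum_e\big(|b_e|-2\sqrt K\big)_+,$$
where $e$ ranges over off-diagonal entries. This function is convex, and $\mathbb E\,\Xi(W)\le n^re^{-2K}\le e^{-K}$.

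Fix $b$ with $\|b\|\le3\sqrt S$. Let $b'$ be $b$ with its entries clipped to $[-2\sqrt K,2\sqrt K]$. Then $\langle b,X\rangle\le Z+\Xi(b)$, where
$$Z=\langle b',X\rangle=\mu\sum_{|I|=r}\alpha_I\prod_{i\in I}\theta_i.$$
Each $\alpha_I$ is a sum of $r!$ entries of $b'$. So $\sum_I\alpha_I^2\le CS$ and $\max_I\alpha_I^2\le CK$. Bonami's inequality, applied conditionally on the support, gives
$$\|Z\|_{L^K}^2\le\mu^2K^r\|Q\|_{L^{K/2}},\qquad Q=\sum_{I\subseteq\operatorname{supp}\theta}\alpha_I^2.$$

Clearly $Q\le CS$. For a second bound, note that a fixed set of size $j$ lies in the support with probability at most $(k/n)^j$. Hence
$$\mathbb EQ^{K/2}\le\sum_{I_1,\dots,I_{K/2}}(k/n)^{|I_1\cup\dots\cup I_{K/2}|}\prod_j\alpha_{I_j}^2.$$
Sum over the last set first. At most $(rK)^r$ choices lie inside the union of the earlier sets, and every other choice gains a factor of at most $k/n$. Iterating gives $\|Q\|_{L^{K/2}}\le C(kS/n+K^{r+1})$.

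By (2.2), $\|Z\|_{L^K}^2\le CcK^2$. For small $c$, (4.1) yields (B). ∎

*Proof of Theorem 2.7.* Take $X=\mu\theta^{\otimes r}$, $K=\sqrt n$ and $\Xi=0$. Fix $b$ with $\|b\|\le3\sqrt S$. Since $\theta_i^2=1$,
$$\langle b,X\rangle=\mu\sum_{j=0}^r\sum_{|I|=j}\alpha_I\prod_{i\in I}\theta_i.$$
Here $\alpha_I$ is the sum of $b$ over those tuples in which exactly the elements of $I$ appear an odd number of times. Such a tuple has at most $(r-j)/2$ distinct indices outside $I$, so there are at most $Cn^{(r-j)/2}$ of them. Cauchy–Schwarz gives $\sum_{|I|=j}\alpha_I^2\le CSn^{(r-j)/2}$. By Bonami's inequality,
$$\|\langle b,X\rangle\|_{L^K}\le C\mu\sqrt S\sum_{j=0}^rK^{j/2}n^{(r-j)/4}\le C\lambda\sqrt S\,n^{-r/4}\le C\sqrt c\,K.$$
For small $c$, (4.1) again yields (B). ∎

## 5. Proof of Theorem 2.4

### 5.1. Notation

The assumptions on $\lambda$ give
$$L=(1+o(1))(\varepsilon n)^{r-1},\qquad \xi\le\log^{-2}n,\qquad L\xi^2\ge cn\log^4n,$$
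$$\kappa=(1+o(1))\,n\log^3n,\qquad m\le2n^{r/2}\log n.$$
Since $r\ge3$, it follows that
$$m\log n=o(L),\qquad \frac mB\le\frac{2\kappa^2}{L\xi^2}\le Cn\log^2n.\tag{5.1}$$
The size of the lift is at most $m\log(2B)+d\log(3/h)=O(n^r\lambda^{-2}\log^4n)$, and $\Delta=O(n^{r-1})$.

Write $\pi=\pi_Y$. Under $\pi$, the pointers are independent given $x$. The marginal of $x$ is $\bar\pi(x)\propto e^{\Phi(x)}$, where
$$\Phi(x)=F(x)-\frac{m+(1-3\varepsilon)\kappa}2\|x\|^2,\qquad F(x)=\sum_{l=1}^m\log\Big(\frac1B\sum_{a\in\mathcal B_l}\cosh\langle y_a,x\rangle\Big).$$
We regard $\Phi$ as a smooth even function on $\mathbb R^d$. Let $\theta'$ be the restriction of $\theta$ to $[d]$, let $u=\theta'/\|\theta'\|$, and put
$$\mathcal X_{\rm bad}=\{x\in\mathcal X:\cos^2(x,u)<1-5\varepsilon\}.$$

### 5.2. Proof of Theorem 2.4

We use three key lemmas, proved in Section 5.3. Throughout, $n$ is large.

**Lemma 5.1** ("Summing out the pointers leaves a spiked quadratic form"). *W.h.p., $\|\theta'\|^2=(1-\varepsilon+o(1))k$, $\max_a\|y_a\|\le2\sqrt n$, and*
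$$\sup_{\|x\|\le1}\big\|\nabla^2\Phi(x)-\kappa\big(uu^\top-(1-3\varepsilon)I\big)\big\|_{\rm op}\le\varepsilon\kappa.\tag{5.2}$$

**Lemma 5.2** ("Every bad point has an ascending path"). *Assume (5.2). There are $2d+2$ lattice paths in $h\mathbb Z^d$, each of length at most $d/h$, with the following property. For every $x\in\mathcal X_{\rm bad}$, one of these paths, translated to start at $x$, stays in $\mathcal X\cap\{\Phi\ge\Phi(x)-1\}$ and ends at a point $x^+$ with $\Phi(x^+)\ge\Phi(x)+c\log^3n$.*

The Dirichlet form of the Metropolis chain is
$$\mathcal E(f)=\frac1\Delta\sum_{\{\sigma,\sigma'\}\text{ edge}}\min\{\pi(\sigma),\pi(\sigma')\}\,(f(\sigma)-f(\sigma'))^2.$$

**Lemma 5.3** ("Nearly stationary laws avoid the bad set"). *On the event of Lemma 5.1, every $f:\Omega\to\mathbb R$ satisfies*
$$\pi\big(f^2\,\mathbf 1\{x\in\mathcal X_{\rm bad}\}\big)\le\frac{\pi(f^2)}{2n}+n^C\mathcal E(f).$$

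*Proof of Theorem 2.4.* Work on the event of Lemma 5.1 and fix an initial state. Let $\nu_t$ be the law after $\mathrm{Poisson}(t)$ steps, and let $f_t=\sqrt{\nu_t/\pi}$. The inequality $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$ gives
$$-\frac d{dt}\mathrm{KL}(\nu_t\|\pi)\ge4\,\mathcal E(f_t).$$
Also $\mathrm{KL}(\nu_0\|\pi)\le\log|\Omega|+2\max|H_Y|\le n^C$. Hence $\int_0^\infty\mathcal E(f_t)\,dt\le n^C$. By Lemma 5.3,
$$\frac1{t_{\max}}\int_0^{t_{\max}}\nu_t(x\in\mathcal X_{\rm bad})\,dt\le\frac1{2n}+\frac{n^{C}}{t_{\max}}.$$
This is at most $1/n$ when $t_{\max}$ is a large enough power of $n$. Outside $\mathcal X_{\rm bad}$,
$$\cos^2(\hat\theta,\theta)\ge(1-5\varepsilon)\|\theta'\|^2/k\ge1-7\varepsilon.\qquad∎$$

### 5.3. Proofs of Key Lemmas

*Proof of Lemma 5.1.* **Step 1: the columns.** The variable $\|\theta'\|^2$ is hypergeometric and $k\to\infty$. So w.h.p. it equals $(1-\varepsilon+o(1))k$, by Chebyshev's inequality.

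The signal part of the unfolded matrix has rank one. By rotation invariance,
$$y_a=\omega_au+w_a,$$
where the $w_a$ are i.i.d. $\mathcal N(0,I_d)$ and independent of $(\theta,O)$. Given $\theta$, the vector $\omega$ is uniform on a sphere in $\mathbb R^L$. W.h.p. its squared radius is
$$(1+o(1))\,\mu^2(1-\varepsilon)k\,(\varepsilon k)^{r-1}=(1+o(1))L\xi.$$
The tail bound for a coordinate of a uniform point on a sphere now shows that w.h.p.
$$\max_a\omega_a^2\le C\xi\log n=o(1),\qquad \frac1B\sum_{a\le mB}\omega_a^2=(1+o(1))\kappa.\tag{5.3}$$
For the second statement, the fewer than $m$ unused columns carry $O(m\xi\log n)=o(L\xi)$ of the squared norm, by (5.1).

Condition on such $(\theta,O)$. The bound $\max_a\|y_a\|\le2\sqrt n$ holds w.h.p. by Gaussian concentration and a union bound.

**Step 2: one block.** Fix $\|x\|\le1$ and a unit vector $v$. For block $l$, define $Z^l=(Z_0,Z_1,Z_2)$ by
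$$Z_j=\partial_v^j\Big(\frac1B\sum_{a\in\mathcal B_l}\cosh\langle y_a,x\rangle\Big).$$
Then $\partial_v^2F(x)=\sum_lD_l$, where
$$D_l=\Gamma(Z^l),\qquad \Gamma(z_0,z_1,z_2)=\frac{z_2}{z_0}-\frac{z_1^2}{z_0^2}.$$
We have $\mathbb EZ_0=e^{\|x\|^2/2}B^{-1}\sum_{a\in\mathcal B_l}\cosh(\omega_a\langle u,x\rangle)$. Since $\max_a|\omega_a|=o(1)$,
$$\Gamma(\mathbb EZ^l)=\partial_v^2\log\mathbb EZ_0=1+(1+o(1))\,\langle u,v\rangle^2\,\frac1B\sum_{a\in\mathcal B_l}\omega_a^2,$$
uniformly in $x$, $v$ and $l$. By (5.3),
$$\sum_l\Gamma(\mathbb EZ^l)=m+\kappa\langle u,v\rangle^2+o(\kappa).\tag{5.4}$$

Each $Z_j$ is an average of $B$ independent variables with uniformly bounded sixth moments. So $\zeta=\|Z^l-\mathbb EZ^l\|$ satisfies $\mathbb E\zeta^6\le CB^{-3}$, by Rosenthal's inequality.

Both $Z^l$ and $\mathbb EZ^l$ lie in the half-space $\{z_0\ge1\}$. There the first two derivatives of $\Gamma$ are bounded by $C(1+\|z\|^2)$. Hence $|D_l-\Gamma(\mathbb EZ^l)|\le C(\zeta+\zeta^3)$, and the remainder after the linear Taylor term is at most $C(\zeta^2+\zeta^4)$. The linear term has mean zero. Therefore
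$$\operatorname{Var}D_l\le C/B,\qquad|\mathbb ED_l-\Gamma(\mathbb EZ^l)|\le C/B.\tag{5.5}$$

**Step 3: summing the blocks.** The quantity $D_l$ is the variance of $s\langle y_a,v\rangle$ under the law on $\mathcal B_l\times\{\pm1\}$ proportional to $e^{s\langle y_a,x\rangle}$. Thus $0\le D_l\le\max_{a\in\mathcal B_l}\langle y_a,v\rangle^2$. With $t=8r\log n$,
$$0\le\sum_l\big(D_l-\min\{D_l,t\}\big)\le\Sigma:=\sum_a\big(\langle y_a,v\rangle^2-t\big)_+.$$
By independence, $\mathbb Ee^{\Sigma/8}\le(1+Ce^{-t/8})^L\le C$. So $\mathbb E\Sigma\le C$ and $\mathbb P(\Sigma>8q)\le Ce^{-q}$.

The variables $\min\{D_l,t\}$ are independent, lie in $[0,t]$, and have variance at most $C/B$. Apply Bernstein's inequality to them and use (5.5). For $q\ge1$, with probability at least $1-Ce^{-q}$,
$$\Big|\partial_v^2F(x)-\sum_l\Gamma(\mathbb EZ^l)\Big|\le C\Big(\frac mB+\sqrt{\frac{mq}B}+q\log n\Big).$$
Take $q=C'n\log n$. By (5.1), the right side is $O(n\log^2n)=o(\kappa)$.

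**Step 4: uniformity.** For large $C'$ we may take a union bound over an $n^{-2r}$-net of pairs $(x,v)$, which has $e^{O(n\log n)}$ points. The $j$-th derivative of $F$ is a sum of $m$ cumulant tensors of random vectors of norm at most $2\sqrt n$. So its operator norm is at most $Cmn^{j/2}$ for $j=2,3$. Passing from the net to all $(x,v)$ therefore costs $o(1)$. Together with (5.4), this proves (5.2). ∎

*Proof of Lemma 5.2.* Since $\Phi$ is even, $\nabla\Phi(0)=0$. By (5.2), on the unit ball,
$$\|\nabla^2\Phi\|_{\rm op}\le\kappa,\qquad\|\nabla\Phi(x)\|\le\kappa\|x\|,\qquad\partial_u^2\Phi\ge2\varepsilon\kappa.$$
Choose $\delta,\delta'\in h\mathbb N$ with $\delta\sqrt d\in[\varepsilon/16,\varepsilon/8]$ and $\delta'\|\theta'\|\in[1/8,1/4]$. We use the $2d$ straight paths from $0$ to $\pm\delta e_i$, and two paths from $0$ to $\pm\delta'\theta'$. The last two cycle through the support of $\theta'$, taking one step in each coordinate in turn. They stay within distance $h\sqrt d$ of the straight segment.

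Let $x\in\mathcal X_{\rm bad}$.

**Case 1: $\|x\|<1/2$.** Choose the sign so that $\pm\partial_u\Phi(x)\ge0$. Along the segment from $x$ to $x\pm\delta'\theta'$, the function $\Phi$ is nondecreasing and gains at least $\varepsilon\kappa/64$. The corresponding lattice path stays in the unit ball. On it, $\Phi\ge\Phi(x)-\kappa h\sqrt d\ge\Phi(x)-1$.

**Case 2: $\|x\|\ge1/2$.** By (5.2) and $\langle x,u\rangle^2<(1-5\varepsilon)\|x\|^2$,
$$\langle x,\nabla\Phi(x)\rangle=\int_0^1x^\top\nabla^2\Phi(tx)\,x\,dt\le-\varepsilon\kappa\|x\|^2.$$
In absolute value, the coordinates with $|x_i|<\delta$ contribute at most $\delta\sqrt d\,\kappa\|x\|\le\varepsilon\kappa\|x\|^2/4$ to the left side. Since $\|x\|_1\le\sqrt d\,\|x\|$, some $i$ with $|x_i|\ge\delta$ satisfies
$$-\operatorname{sign}(x_i)\,\partial_i\Phi(x)\ge\frac{3\varepsilon\kappa\|x\|}{4\sqrt d}\ge3\kappa\delta.$$
Move $x_i$ toward zero by $\delta$. The path stays in the ball, and the slope of $\Phi$ along it stays at least $2\kappa\delta$. So $\Phi$ increases monotonically, by at least $2\kappa\delta^2\ge c\log^3n$. ∎

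*Proof of Lemma 5.3.* Define $\bar f(x)=\mathbb E_\pi[f\mid x]$ and
$$V=\sum_x\bar\pi(x)\operatorname{Var}_\pi(f\mid x),\qquad \bar{\mathcal E}=\sum_{(x,x')}\bar\pi(x)\big(\bar f(x)-\bar f(x')\big)^2.$$
The last sum runs over ordered pairs of lattice neighbors in $\mathcal X$.

We first bound $V$ and $\bar{\mathcal E}$. Any probability vector $\rho$ satisfies
$$\operatorname{Var}_\rho(g)=\sum_{\{i,j\}}\rho_i\rho_j(g_i-g_j)^2\le\sum_{\{i,j\}}\min\{\rho_i,\rho_j\}(g_i-g_j)^2.$$
The pointers are independent given $x$, so the Efron–Stein inequality gives $V\le\Delta\,\mathcal E(f)$.

For lattice neighbors, $|H_Y(x,z)-H_Y(x',z)|\le h(2m\sqrt n+2m)\le1$. Hence $\pi(x,z)\le e\,\pi(x',z)$. By Jensen's inequality,
$$\bar\pi(x)\big(\bar f(x)-\bar f(x')\big)^2\le2\sum_z\pi(x,z)\Big[\big(f(x,z)-f(x',z)\big)^2+\big(f(x',z)-\bar f(x')\big)^2\Big].$$
Summing over $(x,x')$ gives $\bar{\mathcal E}\le4e\Delta\,\mathcal E(f)+4e\,dV\le n^C\mathcal E(f)$.

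Now let $x\in\mathcal X_{\rm bad}$, and let $x=x_0,\dots,x_\ell=x^+$ be its path from Lemma 5.2. By Cauchy–Schwarz,
$$\bar\pi(x)\bar f(x)^2\le2e^{-c\log^3n}\,\bar\pi(x^+)\bar f(x^+)^2+2e\ell\sum_{j<\ell}\bar\pi(x_j)\big(\bar f(x_j)-\bar f(x_{j+1})\big)^2.$$
The choice among the $2d+2$ paths, the index $j$ and the point $x_j$ together determine $x$. So each point occurs as $x^+$ at most $2d+2$ times, and each ordered pair is used at most $(2d+2)d/h$ times. Summing over $x$ gives
$$\sum_{x\in\mathcal X_{\rm bad}}\bar\pi(x)\bar f(x)^2\le\frac{\pi(f^2)}{2n}+n^C\bar{\mathcal E}.$$
The left side of the lemma exceeds this sum by at most $V$. The bounds on $V$ and $\bar{\mathcal E}$ complete the proof. ∎

**Remark 5.4** (Repeated indices matter). Let $r$ be even and $u=\theta/\|\theta\|$. Tracing out the last $r-2$ indices of $Y$ in pairs, as in the partial trace methods of [HSSS16], gives a matrix $P=\lambda uu^\top+n^{(r-2)/4}G$, where $G$ has i.i.d. standard Gaussian entries. Take $d=n$ and $\kappa=n\log^3n$, use no pointers, and set
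$$H_Y(x)=\Phi(x)=\frac{\kappa}{2}\Big(\frac{x^\top Px}{\lambda}-(1-3\varepsilon)\|x\|^2\Big).$$
If $\lambda\ge Cn^{r/4}$, then (5.2) holds w.h.p., because $\|G\|_{\rm op}=O(\sqrt n)$. The rest of the proof applies and gives a successful lift of size $O(n\log n)$. So the off-diagonal hypothesis in Theorem 2.3 cannot be dropped. For even $r$ and this size, Theorem 2.7 is sharp up to a factor $O(\sqrt{\log n})$ in $\lambda$.
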